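\documentclass[12pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\Rcal{\mathcal{R}}
\newcommand\Ncal{\mathcal{N}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Agot{\mathfrak{A}}
\newcommand\Sgot{\mathfrak{S}}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Log}{Log}

\title[Carleman approximation by minimal surfaces]{An elementary proof of the Carleman theorem for conformal minimal immersions and directed holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

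\begin{document}

\begin{abstract}
Castro-Infantes and Chenoweth proved that a continuous map into $\R^n$, $n\ge3$, given on a properly embedded line in an open Riemann surface, admits Carleman approximation by complete conformal minimal immersions, injective if $n\ge5$. We derive this theorem directly from Mergelyan's theorem for functions, by a single induction. Neither Oka theory nor any earlier approximation theorem for minimal surfaces is used. The same argument gives their theorems on injective and complete directed immersions along a line, under weaker hypotheses on the directing cone.
\end{abstract}

\maketitle

\section{Introduction}

In 1927 Carleman \cite{Carleman} showed that a continuous function on the real line can be approximated by entire functions, with an error that decays at infinity as fast as one wishes. Castro-Infantes and Chenoweth \cite{CC} found the counterpart of this fact for minimal surfaces. The purpose of this paper is to give a short proof of their main theorem \cite[Theorem 1.1]{CC}, which reads as follows.

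\begin{theorem}[Carleman theorem for conformal minimal immersions]\label{th:minimal}
Let $\Rcal$ be an open Riemann surface and $S\subset\Rcal$ the image of a smooth proper embedding of $\R$. Let $n\ge 3$, and let $X\colon S\to\R^n$ and $\epsilon\colon S\to(0,\infty)$ be continuous.\footnote{Continuity of $\epsilon$ is implicit in \cite[Theorem 1.1]{CC}. It can be relaxed to a positive lower bound on each compact set. It cannot be dropped: if $\liminf\epsilon=0$ at every point, then the conclusion forces $\wt X=X$ on $S$.} Then some complete conformal minimal immersion $\wt X\colon\Rcal\to\R^n$ satisfies
\[
\|\wt X(p)-X(p)\|<\epsilon(p),\qquad p\in S.
\]
For $n\ge5$ it can be taken injective as well.
\end{theorem}

As in \cite{CC}, we place the problem in the setting of directed curves. A \emph{cone} is a set $\Sgot\subset\C^n$ invariant under multiplication by nonzero complex numbers. An \emph{$\Sgot$-immersion} is a holomorphic map $\Rcal\to\C^n$ whose derivative in every local coordinate takes values in $\Sgot_*=\Sgot\setminus\{0\}$. We call a map into $\C^n$ \emph{full} if its values span $\C^n$ over $\C$.

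\begin{theorem}[Carleman theorem for directed immersions]\label{th:directed}
Let $\Rcal$, $S$ and $\epsilon$ be as above. Let $\Sgot\subset\C^n$, $n\ge3$, be a cone for which there is a full holomorphic map $\Phi\colon\C^m\to\Sgot_*$. Then for every continuous $X\colon S\to\C^n$ there is an injective $\Sgot$-immersion $F\colon\Rcal\to\C^n$ with $\|F-X\|<\epsilon$ on $S$. If $\inf\|\Phi\|>0$, then $F$ can be taken complete as well.
\end{theorem}

This contains \cite[Theorems 1.2 and 1.3]{CC}, and shows that the local section assumed in the second of them is not needed.

\begin{corollary}\label{cor:Oka}
Let $\Sgot\subset\C^n$, $n\ge3$, be an irreducible closed conical subvariety that lies in no hyperplane. If $\Sgot_*$ is an Oka manifold, then the first conclusion of Theorem \ref{th:directed} holds. If in addition $\Sgot\cap\{z_1=1\}$ is an Oka manifold, then so does the second.
\end{corollary}

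The paper \cite{CC} also has refinements concerning properness, jet interpolation and approximation on sets with interior. These are not part of the statements above, and we do not reprove them.

The proof in \cite{CC}, for which see also \cite[\S3.8]{AFLbook}, is built on the approximation theory of minimal surfaces and directed curves developed in \cite{AL12,AF,AFL16,AC}. It uses the Mergelyan theorem for such immersions, including general position, a second Mergelyan theorem in which one component is held fixed, and a lemma for gluing immersions along arcs. The two Mergelyan theorems rest in turn on the Oka principle, on sprays built from flows of vector fields, and on an induction over the critical points of a Morse function.

Our tools are Mergelyan's theorem for functions, a triangulation, the implicit function theorem and the easy case of Sard's theorem. Three observations make them suffice.

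First, the data on $S$ are only continuous, so we may choose the shape of the derivative. We take
\[
dF=e^u\,\Phi(w)\,\theta,
\]
where $\theta$ is a fixed holomorphic $1$-form without zeros and $u,w_1,\dots,w_m$ are arbitrary holomorphic functions. This form is automatically directed and nowhere zero. Only functions have to be approximated, and their zeros do not matter.

Second, we fix in advance the values of $F$ at the vertices of a triangulation, and prescribe the integral of $dF$ on each edge of a graph $\Gamma\supset S$. This one condition kills the periods and prevents errors from accumulating along $S$. There is nothing to glue, and changes of topology need no separate treatment.

Third, completeness comes from the order in which the two unknowns are approximated. We first make $\Re u$ large along $\Gamma$. The set where $\Re u$ fails to be large then misses $\Gamma$, so we are free to make $\Phi(w)$ large on it.

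Several ingredients have earlier sources. Correcting periods by a factor $e^h$ goes back to Gunning and Narasimhan \cite{GN}. Alarc\'on, Forstneri\v c and L\'opez \cite{AFL19} used scalar multipliers to construct minimal surfaces with a given Gauss map, embedded when $n\ge5$, and Lemma \ref{lem:periods} is a form of their period domination. Approximation on the null quadric through scalar functions, with control of divisors, appears in Alarc\'on and L\'opez \cite{AL12,AL22}. Lemma \ref{lem:arc} is an explicit instance of Gromov's convex integration \cite{Gromov} and takes the place of \cite[Lemma 3.3]{AC}. Lemma \ref{lem:injective} follows the transversality scheme of \cite{AF,AFL16}, and $\Gamma$ comes from the familiar tree--cotree decomposition of a triangulated surface. Finally, the idea of gaining length near the arcs from one function, and on the remaining discs from the others, is due to \cite[\S4]{CC}. Our third observation is a pointwise version of it.

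\section{Preliminaries}\label{sec:prelim}

Throughout, $\Rcal$ is a connected open Riemann surface, $\Oscr(\Rcal)$ is its space of holomorphic functions, and $\|\cdot\|$ is the Euclidean norm. For compact sets, $K\Subset K'$ means that $K$ lies in the interior of $K'$. We fix a holomorphic $1$-form $\theta$ without zeros \cite[\S26]{Forster}, and measure distances on $\Rcal$ with the metric $|\theta|$. An immersion is \emph{complete} if the image of every divergent path has infinite length.

Fullness survives small uniform perturbations. By the identity principle, a full holomorphic map on $\Rcal$ is full on every arc.

\subsection{Mergelyan's theorem}
A \emph{hole} of a closed set $E\subset\Rcal$ is a relatively compact component of $\Rcal\setminus E$. For closed sets $E\subset E'$,
\begin{equation}\label{eq:holes}
\text{if $E'$ has no holes and $E'\setminus E$ has empty interior, then $E$ has no holes.}
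\end{equation}
Indeed, a hole of $E$ would contain a point outside $E'$, and hence a component of $\Rcal\setminus E'$. The following is the only approximation theorem that we use.

\begin{theorem}[Mergelyan, Bishop \cite{Bishop}]\label{th:Mergelyan}
Let $E\subset\Rcal$ be a compact set without holes. Every continuous function on $E$ that is holomorphic in the interior of $E$ is a uniform limit on $E$ of functions in $\Oscr(\Rcal)$.
\end{theorem}

\subsection{A graph that carries the periods}
All triangulations are smooth and locally finite. A smooth properly embedded line $S$ is a union of edges of some triangulation of $\Rcal$: cut $\Rcal$ along $S$ and extend a triangulation of the boundary \cite[Theorem 10.6]{Munkres}. By subdividing, we can include any closed discrete set among the vertices.

A \emph{graph} is a subcomplex of the $1$-skeleton. Each edge $e$ is oriented, from $e^-$ to $e^+$. For a map $\varphi$ from the vertices to $\C^n$ we put $\delta\varphi(e)=\varphi(e^+)-\varphi(e^-)$. A $\C^n$-valued $1$-form $\omega$ \emph{fits $\varphi$ on a graph $G$} if
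\[
\int_e\omega=\delta\varphi(e)\qquad\text{for every edge $e$ of $G$.}
\]

\begin{lemma}\label{lem:graph}
Let $\Rcal$ be triangulated, let $K_0$ be a vertex, and let $S$ be empty or a properly embedded line made of edges. There are a graph $\Gamma\supset S$ containing all vertices and an exhaustion $K_0\Subset K_1\Subset\cdots$ of $\Rcal$ by finite subcomplexes such that the following hold for all $j$, where $\Gamma_j=\Gamma\cap K_j$.
\begin{enumerate}[\rm (a)]
\item Neither $K_j\cup\Gamma$ nor $\Gamma_j$ has holes.
\item Every compact set $B\subset\Rcal\setminus(K_j\cup\Gamma)$ lies in a compact set $D\subset\Rcal\setminus(K_j\cup\Gamma)$ such that $K_j\cup\Gamma\cup D$ has no holes.
\item A closed $1$-form on $\Rcal$ that fits $\varphi$ on $\Gamma_j$ has a primitive on $K_j$ equal to $\varphi$ at the vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S$ has no holes, since the boundary of the sum of the triangles in a hole would be a nonzero cycle in a line. Start from $S$ together with all vertices. Run through the remaining edges, adding each one unless it would create a hole, and let $\Gamma$ be the result. The frontier of a hole of $\Gamma$ would be present after finitely many steps, so $\Gamma$ has no holes. By \eqref{eq:holes}, neither has any subgraph.

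If $e$ is an edge not in $\Gamma$, then $\Gamma\cup e$ has a hole $O_e$, again by \eqref{eq:holes}. Exactly one of the two triangles at $e$ lies in $O_e$. Otherwise $O_e$, or its union with the open edge $e$, would be a hole of $\Gamma$.

(a) Let $K$ be a finite subcomplex. Every hole of $K\cup\Gamma$ contains a triangle with an edge in $K$, since it is not a hole of $\Gamma$. So there are finitely many holes, and adding their closures to $K$ gives a finite subcomplex $K'$ such that $K'\cup\Gamma$ has none. Applying this to larger and larger $K$ yields the exhaustion.

(b) Join two triangles whenever they share an edge $e$ not in $\Gamma$. The resulting dual graph is a forest, because $e$ is the only passage out of $O_e$. Each component of $\Rcal\setminus(K_j\cup\Gamma)$ thus consists of open triangles glued along open edges in the pattern of a tree. It is simply connected, hence homeomorphic to the plane. In each of the finitely many components that meet $B$, take a round closed disc of this plane containing the corresponding part of $B$. Let $D$ be the union of these discs. After removing $D$, each component is still connected and not relatively compact.

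(c) Let $\omega$ be the form and $e\subset K_j$ an edge not in $\Gamma$. The triangles of $O_e$ lie in $K_j$, for otherwise $O_e$ would contain a hole of $K_j\cup\Gamma$. The boundary of their sum is therefore $\pm e$ plus a combination of edges of $\Gamma_j$. Both $\int\omega$ and $\delta\varphi$ vanish on boundaries, so $\int_e\omega=\delta\varphi(e)$. Hence on each closed simplex of $K_j$ the form $\omega$ has a primitive equal to $\varphi$ at the vertices. These primitives agree on common faces.
\end{proof}

\section{Carleman approximation by directed immersions}\label{sec:directed}

Fix a full holomorphic map $\Phi\colon\C^m\to\C^n\setminus\{0\}$, $n\ge3$. Choose $a_1,\dots,a_n\in\C^m$ such that the vectors $b_k=\Phi(a_k)$ form a basis of $\C^n$. For $x=\sum x_kb_k$ put $\|x\|_b=\sum|x_k|\,\|b_k\|$. This is a norm, and $\|x\|\le\|x\|_b$.

A \emph{pair} on a set $E\subset\Rcal$ is a continuous map $(u,w)\colon E\to\C\times\C^m$. A \emph{holomorphic pair} is one that is defined and holomorphic on all of $\Rcal$. We write
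\[
\omega(u,w)=e^u\,\Phi(w)\,\theta .
\]

We need three lemmas. The first prescribes the integral over an edge and bounds the partial integrals, while allowing $\Re u$ to be as large as we please.

\begin{lemma}\label{lem:arc}
Let $(u_0,w_0)$ be a pair on an edge $e$, let $v\in\C^n$ and let $\eta>0$. There is a pair $(u,w)$ on $e$, with the same values at $e^\pm$, such that $\Phi\circ w$ is full, $\Re u\ge\Re u_0-1$, and
\[
\int_e\omega(u,w)=v,\qquad
\Big\|\int_{e^-}^p\omega(u,w)\Big\|<\|v\|_b+\eta\quad(p\in e).
\]
\end{lemma}

\begin{proof}
Identify $e$ with $[0,1]$ and write $e^{u_0}\theta=g\,dt$, where $g$ is continuous and nowhere zero. Take continuous functions $\rho_1,\dots,\rho_n\ge0$ of integral $1$, with disjoint compact supports in $(0,1)$. Let $w$ be a path from $w_0(0)$ to $w_0(1)$ that equals $a_k$ on the support of $\rho_k$. Then $\Phi\circ w$ is full. For $x=\sum x_kb_k$ put $h_x=\sum x_k\rho_k/g$. The integral
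\[
\int_0^s h_x\,\Phi(w)\,g\,dt=\sum_k x_kb_k\int_0^s\rho_k\,dt
\]
has norm at most $\|x\|_b$, and equals $x$ when $s=1$.

To turn $h_x$ into an exponential we add a rapidly oscillating term. Let $\lambda=1+|h_v|$, let $\tau(t)=\min\{t,1-t\}$, and set
\[
R_N(s)=\int_0^s\lambda e^{iN\tau}\,\Phi(w)\,g\,dt,\qquad x=v-R_N(1).
\]
By the Riemann--Lebesgue lemma $R_N\to0$ as $N\to\infty$. The convergence is uniform, since the $R_N$ have a common Lipschitz constant. For large $N$ we thus have $|h_x-h_v|<1/2$, so $\lambda+e^{-iN\tau}h_x$ has real part greater than $1/2$. With the principal logarithm, define
\[
u=u_0+iN\tau+\Log\big(\lambda+e^{-iN\tau}h_x\big).
\]
Then $u=u_0$ at the endpoints, $\Re u\ge\Re u_0-\log2$, and $e^u\theta=(\lambda e^{iN\tau}+h_x)g\,dt$. The integral of $\omega(u,w)$ over $e$ is $R_N(1)+x=v$. The partial integrals have norm at most $\max\|R_N\|+\|x\|_b$, which tends to $\|v\|_b$.
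\end{proof}

The second lemma restores the integrals after an approximation.

\begin{lemma}\label{lem:periods}
Let $G$ be a finite graph without holes, with edges $e_1,\dots,e_l$. Let $(u,w)$ be a pair on $G$ such that $\Phi\circ w$ is full on each edge.
\begin{enumerate}[\rm (a)]
\item The linear map $L\colon\Oscr(\Rcal)\to(\C^n)^l$, $Lh=\big(\int_{e_i}h\,\omega(u,w)\big)_i$, is onto.
\item Let $K\subset\Rcal$ be compact and $\eta>0$. For every pair $(U,W)$ close enough to $(u,w)$ on $G$ there is $h\in\Oscr(\Rcal)$, with $|h|<\eta$ on $K$, such that $\omega(U+h,W)$ and $\omega(u,w)$ have the same integral over each $e_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\ell_1,\dots,\ell_l$ be linear functionals on $\C^n$ such that $\sum_i\int_{e_i}h\,e^u\ell_i(\Phi(w))\,\theta=0$ for all $h\in\Oscr(\Rcal)$. By Theorem \ref{th:Mergelyan} the same holds for all continuous $h$ on $G$. Taking $h$ supported inside $e_i$ gives $\ell_i(\Phi(w))=0$ on $e_i$, so $\ell_i=0$ by fullness.

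(b) Choose a subspace $H\subset\Oscr(\Rcal)$ that $L$ maps isomorphically onto $(\C^n)^l$. The map
\[
(h,U,W)\longmapsto\Big(\int_{e_i}\omega(U+h,W)\Big)_i
\]
is continuously differentiable on the product of $H$ with the Banach space of pairs on $G$. Its derivative in $h$ at $(0,u,w)$ is $L|_H$. The implicit function theorem gives a solution $h\in H$ that tends to $0$ as $(U,W)\to(u,w)$. Since $H$ is finite dimensional, $h$ tends to $0$ uniformly on $K$.
\end{proof}

The third lemma removes double points and is needed only for injectivity. We use the notation of Lemma \ref{lem:graph}. \emph{The primitive} of a closed form that fits $\varphi$ on $\Gamma_j$ always means the one given by part (c) of that lemma.

\begin{lemma}\label{lem:injective}
Let $\pi\colon\C^n\to\R^d$, $d\ge5$, be a real linear surjection such that $\pi\circ\varphi$ is injective. Let $(u,w)$ be a holomorphic pair such that $\Phi\circ w$ is full and $\omega(u,w)$ fits $\varphi$ on $\Gamma_j$. Let $Z\subset\mathring K_j\times\mathring K_j$ be compact and disjoint from the diagonal. Then there is $h\in\Oscr(\Rcal)$, arbitrarily small on $K_j$, such that $\omega(u+h,w)$ fits $\varphi$ on $\Gamma_j$ and its primitive $F_h$ satisfies $\pi F_h(p)\ne\pi F_h(q)$ for all $(p,q)\in Z$.
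\end{lemma}

\begin{proof}
Write $\omega=\omega(u,w)$ and let $L$ be the map of Lemma \ref{lem:periods} for $G=\Gamma_j$. For $k\in\ker L$ the form $k\omega$ has a primitive $P_k$ on $K_j$ that vanishes at the vertices. Put $Z'=\{(p,q)\in Z:\pi F_0(p)=\pi F_0(q)\}$. We claim that for $(p,q)\in Z'$ the map
\begin{equation}\label{eq:difference}
\ker L\to\C^n,\qquad k\mapsto P_k(p)-P_k(q),
\end{equation}
is onto. As $\pi\circ\varphi$ is injective, one of the two points, say $p$, is not a vertex. Subdivide the triangulation so that $p$ and $q$ become vertices. Apply Lemma \ref{lem:graph} to the subdivision, and take a member of the new exhaustion that contains $K_j$. Given $y\in\C^n$, Lemmas \ref{lem:periods}(a) and \ref{lem:graph}(c) provide $k\in\Oscr(\Rcal)$ such that $k\omega$ has a primitive on that member, equal to $y$ at $p$ and to $0$ at all its other vertices. Then $k\in\ker L$ and $P_k(p)-P_k(q)=y$. This proves the claim.

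Surjectivity of \eqref{eq:difference} is witnessed by finitely many functions $k$, and the same functions serve for nearby $(p,q)$. Since $Z'$ is compact, there is a finite dimensional $H\subset\Oscr(\Rcal)$ such that $L|_H$ is onto and \eqref{eq:difference} maps $H\cap\ker L$ onto $\C^n$ for every $(p,q)\in Z'$. The small $h\in H$ for which $\omega(u+h,w)$ fits $\varphi$ on $\Gamma_j$ form a manifold $\Ncal$ with $T_0\Ncal=H\cap\ker L$. Consider the smooth map
\[
\Psi\colon\Ncal\times\mathring K_j\times\mathring K_j\to\R^d,\qquad
\Psi(h,p,q)=\pi\big(F_h(p)-F_h(q)\big).
\]
Its derivative in $h$ at $h=0$ is $k\mapsto\pi(P_k(p)-P_k(q))$. So $\Psi$ is a submersion on an open neighbourhood $V$ of $\{0\}\times Z'$. The set $V\cap\Psi^{-1}(0)$ is then empty or a manifold of real dimension $\dim_\R\Ncal+4-d<\dim_\R\Ncal$, and its projection to $\Ncal$ has measure zero. By compactness, if $h$ is small then every zero $(h,p,q)$ of $\Psi$ with $(p,q)\in Z$ lies in $V$. Hence almost every small $h\in\Ncal$ is as required.
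\end{proof}

All the results in the introduction follow from the next theorem.

\begin{theorem}\label{th:main}
Let $S\subset\Rcal$ be a smooth properly embedded line, let $X\colon S\to\C^n$ and $\epsilon\colon S\to(0,\infty)$ be continuous, and let $\pi\colon\C^n\to\R^d$ be a real linear surjection. There is a holomorphic pair $(u,w)$ such that $\omega(u,w)$ has a primitive $F\colon\Rcal\to\C^n$ with the following properties.
\begin{enumerate}[\rm (i)]
\item $\|F(p)-X(p)\|<\epsilon(p)$ for all $p\in S$.
\item If $c:=\inf\|\Phi\|>0$, then $F$ is complete.
\item If $d\ge5$, then $\pi\circ F$ is injective.
\end{enumerate}
\end{theorem}

\begin{proof}
Triangulate $\Rcal$ so that $S$ is a union of edges $e$, each so short that $\|X(p)-X(q)\|_b<\frac12\min_e\epsilon$ for $p,q\in e$. Choose a map $\varphi$ from the vertices to $\C^n$ that is so close to $X$ at the vertices of $S$ that
\begin{equation}\label{eq:fine}
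\|\varphi(e^-)-X(p)\|+\|\delta\varphi(e)\|_b<\epsilon(p)\qquad\text{for all edges $e\subset S$ and all $p\in e$.}
\end{equation}
If $d\ge5$, we pick its values one at a time so that $\pi\circ\varphi$ is also injective. Take $\Gamma$ and $K_j$ from Lemma \ref{lem:graph}, with $K_0$ a vertex of $S$. For $j\ge1$ let $r_j=\frac12\dist(K_{j-1},\Rcal\setminus K_j)>0$, and define the compact sets
\begin{align*}
A_j&=\{p\in K_j:\dist(p,K_{j-1})\ge r_j\},\\
Z_j&=\{(p,q)\in K_{j-1}\times K_{j-1}:\dist(p,q)\ge1/j\}.
\end{align*}
If $c=0$ we put $A_j=\emptyset$ instead, and if $d<5$ we put $Z_j=\emptyset$. Let $Z_0=\emptyset$.

Call a holomorphic pair $(u,w)$ \emph{$j$-good} if it satisfies the following conditions.
\begin{enumerate}[\rm (I$_j$)]
\item $\omega(u,w)$ fits $\varphi$ on $\Gamma_j$.
\item $\Phi\circ w$ is full on each edge of $\Gamma_j$.
\item $\big\|\varphi(e^-)+\int_{e^-}^p\omega(u,w)-X(p)\big\|<\epsilon(p)$ for all edges $e\subset S\cap K_j$ and all $p\in e$.
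\item $\|e^u\Phi(w)\|>1/r_i$ on $A_i$ for $1\le i\le j$.
\item The primitive $F$ of $\omega(u,w)$ on $K_j$ satisfies $\pi F(p)\ne\pi F(q)$ for $(p,q)\in Z_j$.
\end{enumerate}
Among the holomorphic pairs that satisfy (I$_j$), the other four conditions are open with respect to the uniform norm on $K_j$. Every holomorphic pair is $0$-good.

\smallskip
\noindent\emph{Claim. Every $(j-1)$-good pair is a uniform limit on $K_{j-1}$ of $j$-good pairs.}
\smallskip

Let us first see that the claim implies the theorem. Choose $j$-good pairs $(u_j,w_j)$ and numbers $\eta_j>0$, with $\eta_{j+1}\le\eta_j/2$, recursively as follows. Given $(u_j,w_j)$, take $\eta_j$ so small that every holomorphic pair which satisfies (I$_j$) and is $2\eta_j$-close to $(u_j,w_j)$ on $K_j$ is $j$-good. Then take $(u_{j+1},w_{j+1})$ to be $\eta_j$-close to $(u_j,w_j)$ on $K_j$. The sequence converges locally uniformly to a holomorphic pair $(u,w)$. For every $j$ the limit satisfies (I$_j$) and is $2\eta_j$-close to $(u_j,w_j)$ on $K_j$, so it is $j$-good.

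By Lemma \ref{lem:graph}(c), $\omega(u,w)$ has a primitive $F$ on $\Rcal$ equal to $\varphi$ at the vertices. Conditions (III$_j$) give (i), and conditions (V$_j$) give (iii). Suppose that $c>0$. For all large $j$ a divergent path runs from $K_{j-1}$ to $\Rcal\setminus K_j$, so it has a subpath in $A_j$ of $|\theta|$-length at least $r_j$. By (IV$_j$) the image of this subpath under $F$ has length at least $1$. The sets $A_j$ are pairwise disjoint, and (ii) follows.

It remains to prove the claim. Let $(u,w)$ be $(j-1)$-good and set $E=K_{j-1}\cup\Gamma_j$. This compact set has the same interior as $K_{j-1}$, and it has no holes by Lemma \ref{lem:graph}(a) and \eqref{eq:holes}. Define $\mu\in\R$ by $c\,e^\mu=1/r_j$ if $c>0$, and let $\mu=0$ otherwise.

\smallskip
\noindent\emph{Step 1: the new edges.}
Let $u'=u+M\dist(\cdot,K_{j-1})$, with $M>0$ so large that $\Re u'\ge\mu+3$ on $A_j$. On each edge $e$ of $\Gamma_j$ that is not in $K_{j-1}$, apply Lemma \ref{lem:arc} to $(u',w)$ and $v=\delta\varphi(e)$. This gives a pair $(u^*,w^*)$ on $E$, equal to $(u,w)$ on $K_{j-1}$, such that
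\begin{equation}\label{eq:large}
\Re u^*\ge\mu+2\qquad\text{on }A_j\cap E.
\end{equation}
It satisfies (I$_j$) and (II$_j$). By \eqref{eq:fine} it also satisfies (III$_j$), provided the tolerances in the lemma are small.

Let $\eta\in(0,1)$ be so small that every pair $2\eta$-close to $(u^*,w^*)$ on $E$ satisfies (II$_j$), (III$_j$) and (IV$_{j-1}$). By Lemma \ref{lem:periods}(b) there is $\eta'\in(0,\eta)$ such that, for every holomorphic pair $(U,W)$ with $|U-u^*|+\|W-w^*\|<\eta'$ on $E$,
\begin{equation}\label{eq:correct}
\text{$\omega(U+h,W)$ fits $\varphi$ on $\Gamma_j$ for some $h\in\Oscr(\Rcal)$ with $|h|<\eta$ on $K_j$.}
\end{equation}
This bound on $h$ holds on all of $K_j$, whatever $U$ and $W$ do outside $E$.

\smallskip
\noindent\emph{Step 2: approximating $u^*$.}
By Theorem \ref{th:Mergelyan} choose $U\in\Oscr(\Rcal)$ with $|U-u^*|<\eta'/2$ on $E$. By \eqref{eq:large}, the compact set
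\[
B=\{p\in A_j:\Re U(p)\le\mu+1\}
\]
misses $E$. Since $B\subset K_j$, it misses $K_{j-1}\cup\Gamma$. By Lemma \ref{lem:graph}(b) and \eqref{eq:holes} there is a compact set $D\supset B$, disjoint from $E$, such that $E\cup D$ has no holes.

\smallskip
\noindent\emph{Step 3: approximating $w^*$.}
The map $\Phi$ is nonconstant, hence unbounded by Liouville's theorem. Choose $a\in\C^m$ with $e^{\Re U-1}\|\Phi(a)\|>1/r_j$ on $B$. Apply Theorem \ref{th:Mergelyan} to the map that equals $w^*$ on $E$ and $a$ on $D$. We obtain $W\in\Oscr(\Rcal)^m$ such that
\[
\|W-w^*\|<\eta'/2\quad\text{on }E,\qquad
e^{\Re U-1}\|\Phi(W)\|>1/r_j\quad\text{on }B.
\]
Take $h$ from \eqref{eq:correct}. The pair $(U+h,W)$ satisfies (I$_j$). It is $2\eta$-close to $(u^*,w^*)$ on $E$, so it satisfies (II$_j$), (III$_j$) and (IV$_{j-1}$). As $|h|<1$ on $A_j$, we have $\|e^{U+h}\Phi(W)\|>1/r_j$ on $B$, and
\[
\|e^{U+h}\Phi(W)\|>e^\mu c=1/r_j\qquad\text{on }A_j\setminus B.
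\]
Thus (IV$_j$) holds as well.

\smallskip
\noindent\emph{Step 4: double points.}
If $d\ge5$, apply Lemma \ref{lem:injective} to $(U+h,W)$ and $Z_j$. The map $\Phi\circ W$ is full by (II$_j$), since $\Gamma_j$ contains an edge of $S$. An arbitrarily small change of $U+h$ on $K_j$ then achieves (V$_j$) and preserves (I$_j$)--(IV$_j$). In all cases we have a $j$-good pair that is $3\eta$-close to $(u,w)$ on $K_{j-1}$. Since $\eta$ can be taken arbitrarily small, the claim is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:directed}]
Apply Theorem \ref{th:main} with $\pi$ the identity of $\C^n=\R^{2n}$, so that $d=2n\ge6$. The map $dF/\theta=e^u\Phi(w)$ takes values in $\Sgot_*$ because $\Sgot$ is a cone.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Oka}]
We use only the defining property of an Oka manifold $Y$: a holomorphic map to $Y$ from a neighbourhood of a compact convex set in $\C^m$ is a uniform limit on that set of entire maps $\C^m\to Y$; see \cite[\S5.4]{Forstneric}.

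The manifold $\Sgot_*$ is connected and lies in no hyperplane, so each of its nonempty open subsets spans $\C^n$. The same is true of $\Sgot\cap\{z_1=1\}$, since the cone over an open subset of this slice is open in $\Sgot_*$. Let $Y$ be $\Sgot_*$ in the first case and the slice in the second. Parametrize an open piece of $Y$ by a ball, and approximate the parametrization on a smaller closed ball by an entire map $\Phi\colon\C^m\to Y$. If the approximation is close, then $\Phi$ is full. In the second case we also have $\|\Phi\|\ge1$.
\end{proof}

\section{Results for conformal minimal immersions}\label{sec:minimal}

Let $\Agot=\{z\in\C^n:z_1^2+\dots+z_n^2=0\}$ be the null quadric and let $F$ be an $\Agot$-immersion. In a local coordinate, the two partial derivatives of $\Re F$ are $\Re F'$ and $-\Im F'$. They are orthogonal, and each has length $\|F'\|/\sqrt2$. Being harmonic, $\Re F$ is therefore a conformal minimal immersion, and it is complete whenever $F$ is.

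\begin{proof}[Proof of Theorem \ref{th:minimal}]
For $w\in\C^{n-2}$ put $Q(w)=w_1^2+\dots+w_{n-2}^2$, and consider the map of the classical Weierstrass representation,
\[
\Phi(w)=\big(1-Q(w),\ i(1+Q(w)),\ 2w_1,\dots,2w_{n-2}\big)\in\Agot .
\]
Its components are linearly independent, so it is full. Since $\Phi_1-i\Phi_2=2$, we have $\|\Phi\|\ge\sqrt2$. Apply Theorem \ref{th:main} to $X\colon S\to\R^n\subset\C^n$, with $\pi=\Re$ and $d=n$. Then $\wt X=\Re F$ is a complete conformal minimal immersion, injective if $n\ge5$, and $\|\wt X-X\|\le\|F-X\|<\epsilon$ on $S$.
\end{proof}

\begin{remark}
The flux of $\wt X$, which is given by the imaginary parts of the periods of $\omega(u,w)$, can be prescribed too. Take a smooth closed $\R^n$-valued $1$-form $\beta$ with the desired periods. As $S$ has a simply connected neighbourhood, we may assume that $\beta=0$ near $S$. In Lemma \ref{lem:injective} and in the proof of Theorem \ref{th:main}, require that $\omega(u,w)-i\beta$ fit $\varphi$, let $F$ be the primitive of this closed form, and take $v=\delta\varphi(e)+i\int_e\beta$ in Step~1. The argument is otherwise unchanged. It shows that the metric $\|\omega(u,w)\|$ is complete, and we still have $d\,\Re F=\Re\,\omega(u,w)$.
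\end{remark}

\section{Examples and applications}

The hypothesis on the cone in the first part of Theorem \ref{th:directed} cannot be weakened.

\begin{corollary}
For a cone $\Sgot\subset\C^n$, $n\ge3$, the following are equivalent.
\begin{enumerate}[\rm (a)]
\item For all $\Rcal$, $S$ and $\epsilon$ as in Theorem \ref{th:minimal} and every continuous $X\colon S\to\C^n$, there is an $\Sgot$-immersion $F\colon\Rcal\to\C^n$ with $\|F-X\|<\epsilon$ on $S$.
\item There is a full holomorphic map $\C\to\Sgot_*$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{th:directed} shows that (b) implies (a). For the converse take $\Rcal=\C$ and $S=\R$, and let $X$ pass through the origin and the standard basis vectors. If $\epsilon$ is small, then $F(\C)$ lies in no complex affine hyperplane. Hence $F'\colon\C\to\Sgot_*$ is full.
\end{proof}

\begin{example}
The set $\Sgot_*$ need not be a manifold. The cone $\{z_1z_3^2=z_2^3\}\subset\C^3$ is singular along the $z_1$-axis, so the theorems of \cite{CC} do not apply to it. It contains the image of the full map $\Phi(w)=(1,w^2,w^3)$, and $\|\Phi\|\ge1$. Theorem \ref{th:directed} therefore gives Carleman approximation by complete injective immersions directed by this cone.
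\end{example}

\end{document}
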